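# On finite $p$-groups acting on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *By a theorem of Csikós, Pyber and Szabó, the finite groups acting on a fixed compact manifold are nilpotent up to bounded index. Conversely, all finite nilpotent groups of class two and bounded rank act on a single compact manifold. We show that this converse fails in higher class, and that there is a further restriction which is the same in all dimensions: for every compact manifold and all large primes $p$, each finite group of exponent $p$ acting on it is metabelian. We also exclude the Sylow $p$-subgroups of all but four series of simple groups of Lie type in large characteristic $p$.*

AMS classification: 57S17; 55N91; 20D15; 20J06

## 1. Introduction

This paper concerns finite groups, mainly $p$-groups, of homeomorphisms of a compact manifold. Manifolds are topological and connected, and may have boundary. Actions are continuous, and they are faithful except for the actions of the groups $N(V)$ defined below. We write $\mathbb Z_m$ for the integers mod $m$ and $G'$ for the commutator subgroup of $G$. A group $G$ is *metabelian* if $G'$ is abelian.

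The underlying problem, which goes back to a conjecture of Ghys, is to decide which infinite families of finite groups can act on one compact manifold $M$. Two necessary conditions are known for arbitrary $M$. By Mann and Su [12], the elementary abelian groups acting on $M$ have bounded rank. By Csikós, Pyber and Szabó [5], every finite group acting on $M$ has a nilpotent normal subgroup whose index is bounded in terms of $M$. Here "nilpotent" cannot be replaced by "abelian", since the Heisenberg groups act on $T^2\times S^3$ ([5]).

For fixed $r$, the groups of order $p^r$ satisfy both conditions. So the first test of their sufficiency is this question:

*Is there, for every $r$, a compact manifold on which all groups of order $p^r$ act, for all primes $p$?*

Mundet i Riera asked this for groups of nilpotency class two, and D. Szabó proved that the answer is then positive (see [15] for both). For higher class, obstructions have been found for special manifolds, for example in dimension four ([14]; see also [13, section 7]). We know of no earlier obstruction valid for all compact manifolds.

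We show that the answer is negative. Our main result strengthens the theorem of [5] as follows.

**Theorem 1.** *Let $M$ be a compact manifold.*

*i) For all sufficiently large primes $p$, the elements of order dividing $p$ in a finite $p$-group acting on $M$ form a metabelian subgroup. In particular, every finite group of exponent $p$ acting on $M$ is metabelian.*

*ii) Every finite group acting on $M$ has a nilpotent normal subgroup, of index bounded in terms of $M$, in which the elements of squarefree order form a metabelian subgroup.*

The bound two on the derived length does not depend on $M$ or its dimension, and the Heisenberg groups show that it cannot be lowered. It is asked in [5] whether one can even achieve nilpotency class two (compare [13, Question 7.10]); we do not address the nilpotency class here.

Being metabelian is not sufficient either. The Sylow subgroups of the finite simple groups illustrate this.

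**Theorem 2.** *Let $M$ be a compact manifold and $p$ a sufficiently large prime. If a Sylow $p$-subgroup of a simple group of Lie type in characteristic $p$ acts on $M$, then the simple group is ${\rm PSL}_2(q)$, ${\rm PSL}_3(q)$, ${\rm PSU}_3(q)$ or ${\rm PSp}_4(q)$.*

In the first three cases the Sylow subgroups have class at most two, so by [15] they do act on a single manifold if $q=p^f$ with $f$ bounded. Thus the groups of unitriangular $k\times k$ matrices over $\mathbb Z_p$ act on one compact manifold, for infinitely many $p$, if and only if $k\le 3$. For $k=4$ the group is metabelian of order $p^6$, so the question above has a negative answer for every $r\ge 6$.

Both theorems rest on a result about groups of Heisenberg type. Let $p$ be odd and let $V$ be $\mathbb Z_p^2$ or $\mathbb Z_p^2\oplus\mathbb Z_{p^2}^2$, with an alternating form $\langle\ ,\ \rangle:V\times V\to\mathbb Z_p$ which is nondegenerate on $V/pV$. Let $N(V)$ be the set $V\times\mathbb Z_p$ with the product
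$$(v,s)(v',s')=(v+v',\ s+s'+\tfrac12\langle v,v'\rangle),$$
and let $Z$ be its central subgroup $0\times\mathbb Z_p$.

**Theorem 3.** *Let $M$ be a closed orientable $n$-manifold, $n\ge1$, let $b=\dim H^*(M;\mathbb Z_p)$, and assume $p>2b(n+2)$. Let $N=N(V)$ act on $M$, trivially on $H^*(M;\mathbb Z_p)$. Suppose that in the spectral sequence*
$$H^i(N;H^j(M;\mathbb Z_p))\ \Rightarrow\ H_N^{i+j}(M;\mathbb Z_p)$$
*the differential $d_2$ vanishes, and that $d_3$ vanishes as well if $V=\mathbb Z_p^2$. Then $Z$ acts trivially on $M$.*

The method comes from Guazzi and Zimmermann [8, Lemma 2]. They bound the dimension of a homology sphere with an action of $\mathbb Z_p\rtimes\mathbb Z_q$ by following the weights of $\mathbb Z_q$ through the spectral sequence of a $\mathbb Z_p$-covering. A weight argument of this kind is also central in [5]. In our situation no element of order prime to $p$ acts on $M$. But the automorphisms of $N$ of order prime to $p$ still grade the cochain algebra of $N$, in which the differentials have their coefficients, and this turns out to be enough.

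Sections 2 and 3 deduce Theorems 1 and 2 from Theorem 3, which is proved in section 4.

## 2. Proof of Theorem 1

An action on $M$ extends to the double of $M$ and lifts to the orientation covering. So we can assume that $M$ is closed and orientable, of dimension $n\ge1$. Let $b$ be the sum of its Betti numbers. Call a prime $p$ *large* if $p>2b(n+2)$ and $H^*(M;\mathbb Z)$ has no $p$-torsion.

**Proposition 1.** *Let $p$ be large and let $G$ be a finite $p$-group acting on $M$.*

*i) $G'$ has no extraspecial subgroup of exponent $p$ and order $p^3$ whose center is central in $G$.*

*ii) If $N_0\le G$ is extraspecial of exponent $p$ and order $p^5$, then $|N_0\cap G'|\le p^2$.*

*Proof.* In this proof cohomology has coefficients in the localization $\mathbb Z_{(p)}$. The modules $H^j=H^j(M)$ are free, and $H^j(M;\mathbb Z_p)=H^j/pH^j$. The group $G$ acts trivially on them, because an integer matrix of order $p$ has size at least $p-1$. For every group $\Gamma$ mapping to $G$, the spectral sequence of $\Gamma$ therefore starts with $H^*(\Gamma)\otimes H^*$. Its differential $d_2$ is determined by pulling back
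$$d_2:H^j\to H^2(G)\otimes H^{j-1},\qquad H^2(G)={\rm Hom}(G,\mathbb Q/\mathbb Z).$$

i) Suppose that $N\cong N(\mathbb Z_p^2)$ is such a subgroup, with center $Z$. Characters of $G$ vanish on $G'$, so $d_2=0$ for every group mapping into $N$. We claim that $d_3=0$ for $N$.

Fix $j$, and let $C$ be the truncation of the cochain complex of $M$ which retains the cohomology in degrees $\ge j-2$. Since $H^1(Z)=H^3(Z)=0$, the hypercohomology group $W=H^j(Z;C)$ lies in an exact sequence
$$0\to H^2(Z)\otimes H^{j-2}\to W\to H^j\to 0.$$
As $Z$ is central, $G$ acts on this sequence, trivially on both ends. Hence $G'$ acts trivially on $W$.

For $g\in N$, map $\Gamma=\mathbb Z\times Z$ to $N$ by sending the generator of $\mathbb Z$ to $g$. By the Wang sequence, $H^j(\Gamma;C)$ maps onto $W^g=W$, and hence onto $H^j$. So $d_3$ vanishes on $H^j$ in the spectral sequence of $\Gamma$.

In Ganea's exact sequence ([6])
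$$N/N'\otimes Z\to H_2(N;\mathbb Z)\to H_2(N/Z;\mathbb Z)\to Z$$
the last map is the commutator map, which is injective. Thus the images of the groups $H_2(\Gamma;\mathbb Z)\cong Z$, for $g\in N$, generate $H_2(N;\mathbb Z)$. By universal coefficients, the maps $H^3(N)\to H^3(\Gamma)$ are jointly injective. This proves the claim.

Reducing mod $p$, we obtain the hypotheses of Theorem 3. So $Z$ acts trivially, a contradiction.

ii) Suppose that $|N_0\cap G'|\ge p^3$. Write $N_0=V_0\times\mathbb Z_p$, with $V_0$ a symplectic space of dimension four and the product given in section 1. The center of $N_0$ lies in $G'$, so there is a plane $L\subset V_0$ with $L\times\mathbb Z_p\subset G'$. Put $V=L\oplus\mathbb Z_{p^2}^2$ and extend the inclusion of $L$ to a surjection $V\to V_0$. Pulling back the form gives a surjection $N(V)\to N_0$ which is injective on $Z$.

A character of $G$ pulls back to a character of $N(V)$ which has order at most $p$ and factors through $\mathbb Z_{p^2}^2$. It is therefore divisible by $p$ in $H^2(N(V))$. Hence $d_2=0$ in the mod $p$ spectral sequence of $N(V)$, and Theorem 3 again gives a contradiction. $\square$

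We turn to Theorem 1. Let $p$ be large and let $G$ be a finite group of exponent $p$ acting on $M$, with lower central series $G_1=G$, $G_2=G',\dots$ Suppose that $G$ is not metabelian. Choose $i,j\ge2$ with $[G_i,G_j]\ne1$ and $i+j$ maximal. By the three subgroups lemma,
$$[[G_i,G_j],G]\le [G_{i+1},G_j]\,[G_i,G_{j+1}]=1.$$
So there are $u,v\in G'$ whose commutator is nontrivial and central in $G$. They generate an extraspecial group of exponent $p$ and order $p^3$, contrary to Proposition 1. Thus $G$ is metabelian.

By [12] there is a bound $r$, independent of $p$, for the ranks of the elementary abelian $p$-groups acting on $M$. A maximal abelian normal subgroup of a $p$-group is its own centralizer, so a finite group of exponent $p$ acting on $M$ has order at most $p^{r(r+1)/2}$.

Assume in addition that $p>r(r+1)/2$. Let $P$ be a finite $p$-group acting on $M$, and let $G\le P$ be maximal among the subgroups of exponent dividing $p$. If $x$ has order $p$ and normalizes $G$, then $\langle x\rangle G$ has order at most $p^p$. Such a group is regular, and a regular $p$-group generated by elements of order $p$ has exponent $p$ ([10, section III.10]). Hence $x\in G$. So $G$ is characteristic in its normalizer, which is therefore self-normalizing and equal to $P$. Thus $G$ contains all elements of order $p$ of $P$, and part i) follows.

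For ii), by [5] we may start with a nilpotent subgroup of bounded index. Part i) applies to its Sylow subgroups, except for the primes in a finite set depending on $M$. For such a prime $p$, let $P$ be the Sylow $p$-subgroup, and let $A$ be maximal among its abelian normal subgroups of exponent dividing $p^2$. By a theorem of Alperin [2], every element of $P$ of order dividing $p^2$ which centralizes $A$ lies in $A$. So the elements of order dividing $p$ in the centralizer $C_P(A)$ form an abelian subgroup. The index of $C_P(A)$ in $P$ is bounded, since $|A|\le p^{2r}$.

We replace each of these Sylow subgroups $P$ by $C_P(A)$ and take the normal core of the resulting subgroup. This proves Theorem 1.

## 3. Proof of Theorem 2

We keep the conventions of section 2. Let $p$ be large, so that in particular $p\ge5$.

The basic case is the group $U$ of unitriangular $4\times4$ matrices over $\mathbb Z_p$. The matrices with entry $0$ in position $(2,3)$ form an extraspecial group of exponent $p$ and order $p^5$. It contains $U'$, which has order $p^3$. So $U$ does not act on $M$, by Proposition 1 ii).

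In general, since $p\ge5$, the Sylow subgroup $U$ consists of the $\mathbb F_q$-points of a maximal unipotent subgroup of a simple algebraic group defined over $\mathbb F_q$. For the following facts on root subgroups see [7, chapters 2 and 3].

Let $\tilde\alpha$ be the highest root. The other positive roots not orthogonal to $\tilde\alpha$ fall into $m$ pairs with sum $\tilde\alpha$, where $m+2$ is the dual Coxeter number. Together with $\tilde\alpha$ they define a subgroup $Q\le U$ of exponent $p$, with center $Z(Q)\cong\mathbb F_q$. The commutator makes $Q/Z(Q)$ a symplectic space of dimension $2m$ over $\mathbb F_q$. We have $m\ge2$ unless the root system is $A_1$, $A_2$ or $B_2$, and these give exactly the four series in the theorem.

Suppose that $m\ge2$. For $p\ge5$, the group $U'$ consists of the $\mathbb F_q$-points of the product of the root subgroups of the non-simple positive roots ([9]). At most two simple roots are not orthogonal to $\tilde\alpha$. Hence $(Q\cap U')/Z(Q)$ has dimension at least $2m-2\ge2$ and contains a plane.

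This plane is isotropic or nondegenerate. In either case it is spanned by two members of a symplectic basis of a nondegenerate subspace of dimension four. Lifts of the four basis vectors generate an extraspecial group of exponent $p$ and order $p^5$, which meets $U'$ in a subgroup of order at least $p^3$. By Proposition 1 ii), $U$ does not act on $M$. This proves Theorem 2.

## 4. Proof of Theorem 3

From now on coefficients are in the field $\mathbb Z_p$. For $M$ and its closed subsets we use Alexander–Spanier cochains.

Let $Y$ be the fixed point set of $Z$. By Smith theory ([3, chapters III and VII]), $\dim H^*(Y)\le b$, the group $H^j(Y)$ vanishes for $j>n$, and $H_Z^j(M)\to H_Z^j(Y)$ is an isomorphism for large $j$. We will show that this map is an isomorphism for all $j$.

**4.1.** *Weights and a filtration on the cochains of $N$.*

Let $EV$ and $EN$ be the homogeneous bar constructions of $V$ and $N$, regarded as simplicial sets. The differential graded algebra
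$$D=C^*(EV)\otimes C^*(EN)$$
is a resolution of $\mathbb Z_p$ by free $\mathbb Z_p[N]$-modules. Put
$$K=C^*(EN)^Z,\qquad S=D^Z=C^*(EV)\otimes K,\qquad R=D^N=S^V.$$
Then $H^*(K)=H^*(S)=H^*(Z)$ and $H^*(R)=H^*(N)$.

The subgroup of order $p-1$ of the units of $\mathbb Z_{p^2}$ acts on $N$ by the automorphisms $(v,s)\mapsto(\lambda v,\lambda^2s)$. It splits $R$ and $S$ into subcomplexes $R(w)$ and $S(w)$, $0\le w\le p-2$, on which $\lambda$ acts as $\lambda^w$. We call $w$ the *weight*. Weights add under products, mod $p-1$.

Let $K_k\subset K$ consist of the cochains of degree $<2k$ and the cocycles of degree $2k$. Put
$$F_kS=C^*(EV)\otimes K_k,\qquad F_kR=(F_kS)^V.$$
These increasing filtrations are multiplicative, compatible with weights, and finite in each degree. They vanish for $k<0$, and $F_0R$ is the cochain algebra of $V$. The connecting homomorphisms define a derivation $\partial$ of the algebra
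$$E=\bigoplus_k H^*(F_kR/F_{k-1}R),$$
which lowers $k$ by one and vanishes on $H^*(V)$.

Let $e\in\{2,4\}$ be the rank of $V$. Then
$$H^*(V)=\Lambda(a_1,\dots,a_e)\otimes\mathbb Z_p[y_1,\dots,y_e],$$
where $a_i$ has degree 1, $y_i$ has degree 2, and both have weight 1. We let the indices $1,2$ belong to the two summands $\mathbb Z_p$. The Bockstein is then given by $\beta a_i=y_i$ for $i\le2$ and $\beta a_i=0$ for $i>2$. The extension class of $N$ and its Bockstein are
$$\omega=\sum_{i<j}\omega_{ij}a_ia_j,\qquad \theta=\beta\omega=\ell_1y_1+\ell_2y_2,$$
where $(\omega_{ij})$ is the matrix of the form and $\ell_i=\sum_j\omega_{ij}a_j$. The classes $\ell_1,\ell_2$ are linearly independent.

**Lemma 1.** *i) $E=H^*(V)\otimes\Lambda(c)\otimes\mathbb Z_p[z]$. Here $c$ and $z$ have degrees 1 and 2, filtration 1 and weight 2. They restrict to generators of $H^*(Z)$, and $\partial c=\omega$, $\partial z=\theta$.*

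*ii) Let $4\le d\le n+1$, or let $d=3$ and $e=4$. Then $\partial$ is injective on the span of the monomials of degree $d$ having at most one factor among the $a_i,y_i$.*

*Proof.* i) The algebra $E$ is graded commutative, because the cup-one products on $C^*(EV)$ and $K$ are $V$-equivariant and respect the filtration.

For $k\ge1$, the cohomology of $K_k/K_{k-1}$ is $H^{2k-1}(Z)\oplus H^{2k}(Z)$. So $H^*(F_kR/F_{k-1}R)$ is computed by a spectral sequence with two rows. For $k=1$ the differential $H^2(Z)\to H^2(V)\otimes H^1(Z)$ is zero, since its source has weight 2 and its target has weights 3 and 4. This gives $c$ and $z$. By the Leray–Hirsch theorem, $z^k$ and $cz^{k-1}$ form a basis of $H^*(F_kR/F_{k-1}R)$ over $H^*(V)$.

The classes $\partial c$ and $\partial z$ represent the transgressions in the central extension $Z\to N\to V$. Transgression commutes with $\beta$ up to sign. So after rescaling, $\partial c=\omega$ and $\partial z\equiv\theta$ modulo $\omega H^1(V)$. Since $\omega H^1(V)$ has weight 3, we get $\partial z=\theta$.

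ii) The map $\partial$ raises the number of factors $a_i,y_i$ by two, so the monomials with no such factor can be treated separately. There is one in each degree, and
$$\partial z^k=k\theta z^{k-1}\ne0,\qquad \partial(cz^k)=\omega z^k-kc\theta z^{k-1}\ne0.$$
Here and below $0<k<p$.

Let $\ell$ be a linear combination of the $a_i$, and $y$ one of the $y_i$. Note that $y\theta=0$ implies $y=0$. Also $\ell\theta=0$ implies $\ell\ell_1=\ell\ell_2=0$, and hence $\ell=0$. In degree $2k+2$ we have
$$\partial(yz^k+c\ell z^k)=ky\theta z^{k-1}+\omega\ell z^k+kc\ell\theta z^{k-1}.$$
If this vanishes, the term containing $c$ gives $\ell=0$, and then $y=0$. In degree $2k+1$ we have
$$\partial(\ell z^k+cyz^{k-1})=(\omega y-k\ell\theta)z^{k-1}-(k-1)cy\theta z^{k-2}.$$
If this vanishes and $k\ge2$, the last term gives $y=0$, and then $\ell=0$. For $k=1$ we get $\omega y=\ell\theta$. If $y\ne0$, then $\omega$ is divisible by $\ell$, so $\omega^2=0$. This is false for $e=4$. Hence $y=0$ and $\ell=0$ in this case too. $\square$

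The last formula reflects the fourth differential of a central extension found by Leary [11].

A monomial of filtration $k$ with $h$ factors $a_i,y_i$ has weight $h+2k$, and this exceeds its degree by at most one. Since $n+2\le p-2$, the following holds for all $d\le n+1$:

(1) The group $H^d(F_kR(w)/F_{k-1}R(w))$ is spanned by the monomials of degree $d$ and filtration $k$ with $h=w-2k$. It vanishes if $2k>w$ or $w>n+2$.

We say that an element of $R$ or $S$ has *level* $h$ if, for each $w$, its component of weight $w$ lies in $F_{\lfloor (w-h)/2\rfloor}$. Level $h+1$ implies level $h$. Levels add under products, as long as the sums of the weights involved are at most $p-2$.

**4.2.** *Models for $M$ and $Y$.*

We use a form of the Hirsch–Brown model (compare [1]). Let $C$ be a cochain complex of $\mathbb Z_p[N]$-modules, zero in negative degrees, with finite-dimensional cohomology. A *model* of $C$ is a free right $D$-module $\bigoplus e_iD$, on finitely many $N$-invariant generators, with differential
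$$de_j=\sum_{i<j}e_iA_{ij},\qquad A_{ij}\in R,$$
together with an equivariant $D$-linear quasi-isomorphism to $C\otimes D$. Both complexes are bounded below and consist of injective modules. So the map remains a quasi-isomorphism after taking invariants under any subgroup of $N$.

To construct a model, start with the zero module and consider the mapping cone of the map built so far. Its lowest nonzero cohomology group contains a nonzero invariant class, because $N$ is a $p$-group. In this degree the cohomology of the invariants equals the invariants of the cohomology. So the class is represented by an invariant cocycle, and we adjoin a generator which kills it. The cohomology of the cone loses one dimension at each step. Hence the process ends, and the generators have the degrees of a basis of $H^*(C)$.

For $C^*(M)$ we get generators $e_i$ and a matrix $A$. As $N$ acts trivially on $H^*(M)$, we can adjoin all generators of a given degree at once. Then $A$ has no entries of degree less than 2.

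For $C^*(Y)$, on which $N$ acts through $V$, we carry out the construction with $V$ and $C^*(EV)$ and then tensor with $C^*(EN)$. We get generators $f_i$ and a matrix $B$ whose entries have positive degree and lie in $F_0R$.

The restriction $C^*(M)\to C^*(Y)$ lifts, up to homotopy, to a map of the models $e_j\mapsto\sum_i f_i\varphi_{ij}$ with $\varphi_{ij}\in R$. All entries of $A$, $B$ and $\varphi$ have degree at most $n+1$, and
$$\sigma\,dA=-A^2,\qquad \sigma\,dB=-B^2,\qquad \sigma\,d\varphi=\varphi A-B\varphi. \tag{2}$$
Here $\sigma$ denotes the diagonal matrix of the signs $(-1)^{\deg e_i}$ or $(-1)^{\deg f_i}$.

Number all generators consecutively, the $f_i$ first. Then $B$, $\varphi$ and $A$ are the blocks of one strictly upper triangular matrix of size at most $2b$. By (2), the coboundary of its entry in position $(i,j)$ is a signed sum of products of entries in positions $(i,k)$ and $(k,j)$.

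A *move* at $(i,j)$ by a cochain $\zeta$ of the appropriate degree is one of the following, according to the block:

- replacing $e_j$ by $e_j+e_i\zeta$;
- replacing $f_j$ by $f_j+f_i\zeta$;
- changing $\varphi$ by the homotopy $e_j\mapsto f_i\zeta$.

A move changes the entry at $(i,j)$ by $\pm d\zeta$. Otherwise it affects only positions $(i',j)$ with $i'<i$ and $(i,j')$ with $j'>j$, adding $\pm$ the product of $\zeta$ with the entry at $(i',i)$ or $(j,j')$ respectively.

The entries of $A$ of degree 2 are cocycles which represent $d_2$. So we can make them zero by moves. The entries of degree 3 are then cocycles which represent $d_3$, and if $e=2$ we make them zero as well. A move at an entry of $A$ changes other entries of $A$ only in higher degrees, so these zeros are preserved below.

**4.3.** *A normal form.*

The next step is the weight argument. Weights are used in a related way to prove formality in a range of degrees, see [4].

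**Lemma 2.** *After moves, the entry at $(i,j)$ involves only weights $w\le(n+2)(j-i)$. Moreover $\varphi$ has level 0, the matrix $B$ has level 1 and entries in $F_0R$, and $A$ has level 2.*

*Proof.* We use induction on $j-i$. Since $(n+2)(2b-1)\le p-2$, no reduction mod $p-1$ occurs when we add weights. Let $\xi=\sum\xi_w$ be the entry at $(i,j)$, decomposed by weight. By (2) and induction, $d\xi$ involves only weights $w\le(n+2)(j-i)$. For larger $w$, the component $\xi_w$ is a cocycle, hence a coboundary by (1), and a move removes it. For an entry of $B$ this can be done inside $F_0R$.

If $\xi$ is an entry of $B$, then $\xi_0$ is a cocycle of positive degree and weight 0. It is a coboundary in $F_0R$, and we remove it. Now $\xi$ has level 1.

Let $\xi$ be an entry of $\varphi$ or $A$. Fix $w$ and put $k=\lfloor w/2\rfloor$. By induction $d\xi_w\in F_kR$. By (1), the complex $R(w)/F_kR(w)$ has no cohomology in the degree of $\xi$. So after a move $\xi_w\in F_kR$. Thus $\xi$ has level 0.

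Finally, let $\xi$ be an entry of $A$ which was not made zero in 4.2. By induction $d\xi$ has level 4, that is, $d\xi_w\in F_{k-2}R$. Hence the class of $\xi_w$ in $H^*(F_kR/F_{k-1}R)$ is annihilated by $\partial$. By (1) it is a combination of monomials with $h=w-2k\le1$, so it is zero by Lemma 1 ii). After a further move $\xi_w\in F_{k-1}R$, and $\xi$ has level 2. $\square$

If a matrix $X$ has level $h$ and $dX$ has level $h+1$, we write $[X]_h$ for its cohomology class in the complex of elements of level $h$ modulo those of level $h+1$. By (1), this is a matrix over $E$ whose entries are combinations of monomials with exactly $h$ factors $a_i,y_i$. By (2), the classes $[\varphi]_0$, $[B]_1$ and $[A]_2$ are defined. Write
$$[\varphi]_0=P+cQ,$$
with matrices $P$ and $Q$ over $\mathbb Z_p[z]$.

**4.4.** *Restriction to $Z$.*

Taking $Z$-invariants in the models amounts to regarding $A$, $B$ and $\varphi$ as matrices over $S$. The cohomology of $F_kS$ is $H^{\le2k}(Z)$, which has the weights $0,2,\dots,2k$. Hence $F_kS(w)$ is acyclic for $2k<w$. In other words, the elements of level 1 of $S$ form an acyclic complex in each weight.

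Over $S$ we can therefore make $A$ and $B$ zero, in order of increasing $j-i$. At each stage the entry in question is a cocycle of level 1, and it is removed by a move with $\zeta$ of level 1. These moves preserve the weight bounds of Lemma 2, and they change $\varphi$ only by elements of level 1.

It follows that $H_Z^*(M)$ and $H_Z^*(Y)$ are free modules over $H^*(Z)=\Lambda(c)\otimes\mathbb Z_p[z]$, and that the restriction map between them has the matrix $P+cQ$. This map is an isomorphism in large degrees. Hence $P$ is a square matrix which is invertible over $\mathbb Z_p[z,z^{-1}]$. Its entries have degree at most $n/2$ in $z$, so
$$\det P=u z^\delta,\qquad u\in\mathbb Z_p^*,\quad 0\le\delta\le nb/2<p. \tag{3}$$

**4.5.** *The exponent $\delta$ is zero.*

We return to the matrices over $R$ given by Lemma 2. The part of $\varphi$ of odd weight has level 1. Taking the parts of odd weight in the last equation of (2), modulo level 2, we obtain
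$$[B]_1[\varphi]_0=0.$$
The matrix $[\varphi]_0$ is invertible over $E[z^{-1}]$, and $E$ has no $z$-torsion. So $[B]_1=0$. This says that the components of weight 1 of the entries of $B$ are coboundaries in $F_0R$.

We remove these components by moves with $\zeta\in F_0R(1)$. Such moves preserve the conclusions of Lemma 2 and the class $[\varphi]_0$, and they change the other entries of $B$ only in weights $\ge2$. Now $B$ has level 2.

The parts of even weight of the same equation, modulo level 3, give
$$\sigma\,\partial[\varphi]_0=[\varphi]_0[A]_2-[B]_2[\varphi]_0.$$
Writing a dot for the derivative with respect to $z$, we have
$$\partial[\varphi]_0=\theta\dot P+\omega Q-c\theta\dot Q.$$
Choose a monomial $a_iy_j$ which occurs in $\theta$, and compare its coefficients in the free $\mathbb Z_p[z]$-module $E$. The entries of $P$ have even degree, so $\sigma P=P\sigma$. We get
$$\dot P=PA_*-B_*P,$$
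with strictly upper triangular matrices $A_*$ and $B_*$ over $\mathbb Z_p[z]$. By (3),
$$\delta z^{-1}={\rm tr}(P^{-1}\dot P)={\rm tr}A_*-{\rm tr}B_*=0 .$$
So $p$ divides $\delta$, and hence $\delta=0$.

Thus $P+cQ$ is invertible over $H^*(Z)$, and $H_Z^*(M,Y)=0$. This implies $H^*(M,Y)=0$, since the lowest nonzero group would contain a nonzero $Z$-invariant class. In particular $H^n(Y)\cong H^n(M)\ne0$. By Alexander–Lefschetz duality, $H^n(Y)\cong H_0(M,M-Y)$, which vanishes unless $Y=M$. So $Z$ acts trivially, and Theorem 3 is proved.
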